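\documentclass[11pt, reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\HB}{\mathcal{HB}}
\newcommand{\env}[1]{^{\langle #1\rangle}}
\renewcommand{\H}{\mathfrak{H}}
\renewcommand{\L}{\mathfrak{L}}
\renewcommand{\theenumi}{\alph{enumi}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition}{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Mean convergence for arbitrary measures]{Mean convergence of entire interpolations for arbitrary measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Lagrange interpolation, Hermite interpolation, exponential type, de Branges space, Muckenhoupt weight, Marcinkiewicz inequality, Erd\H{o}s-Tur\'an theorem}

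\begin{document}

\begin{abstract}
Let $\nu$ be a measure on the real line and $0<p<\infty$. We show that real nodes can be chosen so that the Lagrange interpolations of exponential type $\tau$ of every compactly supported continuous function converge to it in $L^p(\nu)$, as $\tau\to\infty$, if and only if $L^p(\nu)$ contains a nonzero entire function of exponential type. The underlying convergence theorem extends results of Gon\c{c}alves and Littmann to measures without any local regularity, and it has a counterpart for Hermite interpolation of every order. As an application, every finite measure on $[-1,1]$ admits one array of nodes for which polynomial Lagrange interpolation of continuous functions converges in $L^p$ for all $p<\infty$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\nu$ be a measure on $\R$. (All measures in this article are positive Borel measures that are finite on compact sets.) If $B\not\equiv0$ is an entire function whose zeros are real and simple, and $\mc{Z}_B$ is its zero set, then the Lagrange series of $f:\R\to\C$ is
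\begin{equation}\label{L-def}
\L_B f(z)=\sum_{\lambda\in\mc{Z}_B} f(\lambda)\frac{B(z)}{B'(\lambda)(z-\lambda)}.
\end{equation}
We ask for which $\nu$ there are such functions $B_\tau$, of exponential type at most $\tau$, with the following properties.
\begin{itemize}
\item (Lagrange interpolation) For all continuous, or more generally Riemann integrable, functions $f$ with sufficient decay,
\begin{equation}\label{goal}
\lim_{\tau\to\infty}\int_\R|f-\L_{B_\tau}f|^p\,d\nu=0.
\end{equation}
\item (Hermite interpolation) The same holds for the series, built from $B_\tau^m$, in which $m-1$ derivatives are also prescribed at each node.
\end{itemize}

This question was raised for $d\nu=w^p\,dx$ by Gon\c{c}alves and Littmann \cite{GL}. They call $w$ $\L$-admissible if, among other conditions, there is for each $\tau$ a Hermite-Biehler function of type $\tau$ without real zeros whose modulus on $\R$ is comparable to $1/w$ and whose phase has derivative comparable to $\tau$. They prove \eqref{goal} for these weights, assuming that functions of exponential type are dense, and under one more condition they treat $m=2$. An $\L$-admissible weight is bounded above and away from zero on compact sets, so that already the power weights $|x|^a$ need a separate argument in \cite{GL}.

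We show that the local behavior of $\nu$ plays no role. The measure may vanish on intervals, have arbitrary integrable singularities, or be singular. Theorem \ref{thm-iff} gives a necessary and sufficient condition for \eqref{goal}, and Theorems \ref{thm-L} and \ref{thm-H} give convergence for explicit classes of functions $f$.

The usual route to \eqref{goal} is a Marcinkiewicz inequality that bounds the integral of $|\L_{B_\tau}f|^p$ by a Riemann sum of $|f|^p$ for the same weight. We allow a different weight in the sum. The local part of the measure is smoothed at scale $1/\tau$ and majorized by $u_\tau^2$, where $u_\tau$ is a Muckenhoupt $A_1$ weight and the local mass of $u_\tau^2$ stays bounded as $\tau\to\infty$. We then construct $B_\tau$ with a factor of size $1/u_\tau$. The Lagrange series becomes a discrete Hilbert transform with respect to the weight $u_\tau^{2-p}$, which is an $A_p$ weight for all $1<p<\infty$ at once. The resulting Riemann sums involve $u_\tau^2$, and this suffices for convergence.

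For polynomials, Erd\H{o}s and Tur\'an \cite{ET} proved that interpolation at the zeros of the orthogonal polynomials of a weight converges in $L^2$ of that weight. These nodes can fail for every $p>2$, as Nevai \cite{Nev85} showed in answer to a problem of Tur\'an (see also \cite{NS}). Convergence for all $p<\infty$ holds for the Chebyshev weight and nodes (Erd\H{o}s and Feldheim \cite{EF}; cf.\ \cite[Ch.~X.7]{Z}). Further positive results concern generalized Jacobi nodes, or weights of doubling or Muckenhoupt type; see \cite{Nev84,MR} and the recent paper \cite{ACK}. Corollary \ref{cor-poly} gives the Erd\H{o}s-Feldheim conclusion, with suitable nodes, for every measure. We have not found this statement in the literature.

For entire functions, \eqref{goal} was established for Lebesgue measure by Rahman and V\'ertesi \cite{RV} and for power weights by Grozev and Rahman \cite{GR}. Sampling and interpolation in a fixed weighted Paley-Wiener space were studied by Lyubarskii and Seip \cite{LS02}, and weighted uniform convergence of entire Gr\"unwald operators by Littmann and Spanier \cite{LiSp}. To our knowledge the theorems of \cite{GL} are the most general earlier results on \eqref{goal}, and we take from that paper the use of Hermite-Biehler functions to generate the nodes.

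\subsection{Notation and Main Results}

We write $L\lesssim R$ if $L\le CR$, and $L\approx R$ if also $R\lesssim L$. The constant $C$ is absolute unless a dependence is indicated. The exponent conjugate to $p$ is $p'$, the open upper half plane is $\C^+$, and $F^*(z)=\overline{F(\bar z)}$.

\begin{theorem}\label{thm-iff}
Let $\nu$ be a measure on $\R$ and $0<p<\infty$. The following are equivalent.
\begin{enumerate}
\item There is an entire function $G\not\equiv0$ of exponential type with $\int|G|^p\,d\nu<\infty$.
\item For all large $\tau$ there is an entire function $B_\tau\not\equiv0$ of exponential type at most $\tau$, with only real and simple zeros, such that \eqref{goal} holds for every continuous $f$ with compact support.
\end{enumerate}
\end{theorem}

By the Beurling-Malliavin multiplier theorem \cite{BM}, condition (a) holds for instance if $\nu([x,x+1])\le e^{\Omega(x)}$, where $\Omega\ge0$ is Lipschitz and $\int\Omega(x)(1+x^2)^{-1}dx<\infty$.

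To treat a larger class of functions we factor the measure as $d\nu=|E|^{-p}d\mu$. Here the entire function $E$ accounts for the behavior at infinity, and $\mu$ is any measure with
\begin{equation}\label{mu-cond}
\mu([k,k+1])\le1\qquad(k\in\Z).
\end{equation}
Let $\HB$ be the class of entire functions $E$ of exponential type that have no zeros in $\C^+\cup\R$ and satisfy $|E^*|\le|E|$ in $\C^+$. Nonzero constants are included. We denote the type of $E$ by $\delta_E$. A phase of $E$ is a smooth function $\varphi$ with $E=|E|e^{-i\varphi}$ on $\R$. It satisfies $\varphi'=\Re(iE'/E)=\partial_y\log|E|\ge0$ on $\R$. We set
\[
\kappa(x)=1+\max_{|t-x|\le1}\varphi'(t),\qquad
[g]_p=\Big(\sum_{k\in\Z}\ \sup_{[k,k+1]}|g|^p\Big)^{1/p}.
\]

\begin{definition}
For $E\in\HB$, the class $\mc{R}_p(E,\mu)$ consists of all $f:\R\to\C$ that are continuous almost everywhere with respect to $\mu+dx$ and satisfy $[\kappa f/E]_p<\infty$.
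\end{definition}

The nodes will be the zeros of
\begin{equation}\label{B-def}
B_\tau=\frac i2\big(ED_\tau-E^*D_\tau^*\big)
\end{equation}
for suitable $D_\tau\in\HB$ of type $\tau$. With this indexing $B_\tau$ has type at most $\tau+\delta_E$. We abbreviate $\L_\tau=\L_{B_\tau}$ and $\mc{Z}_\tau=\mc{Z}_{B_\tau}$.

\begin{theorem}\label{thm-L}
Let $\mu$ satisfy \eqref{mu-cond}. For $\tau\ge1$ there are $D_\tau\in\HB$ of type $\tau$, depending only on $\mu$ and $\tau$, such that for every $E\in\HB$ the zeros of $B_\tau$ are real and simple, and the following holds for all $1<p<\infty$ and $f\in\mc{R}_p(E,\mu)$.
\begin{enumerate}
\item The series $\L_\tau f$ converges locally uniformly to an entire function of exponential type at most $\tau+\delta_E$ that agrees with $f$ on $\mc{Z}_\tau$, and
\[
\|\L_\tau f/E\|_{L^p(\mu)}\lesssim pp'\,[\kappa f/E]_p.
\]
\item $\displaystyle\lim_{\tau\to\infty}\|(f-\L_\tau f)/E\|_{L^p(\mu)}=0$.
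\item If $f$ is continuous, then $\displaystyle\lim_{\tau\to\infty}\ \sup_{p\le q<\infty}\frac1q\|(f-\L_\tau f)/E\|_{L^q(\mu)}=0$.
\end{enumerate}
If $\varphi'$ is bounded, then the distance between consecutive nodes is $\approx_E1/\tau$.
\end{theorem}

The setting of \cite[Theorem 1]{GL} is the case $\mu=dx$. Indeed, an $\L$-admissible weight satisfies $w\approx_w1/|E|$ for some $E\in\HB$ with bounded $\varphi'$. Then $\mc{R}_p(E,dx)$ consists of the locally Riemann integrable $f$ for which $|fw|^p$ has finite upper Riemann sums on $\R$.\footnote{This is how we read the Riemann integrability assumed in \cite{GL}, where Riemann sums over the whole line are used. Improper integrability alone would allow narrow spikes at the nodes that make \eqref{L-def} diverge.} No density hypothesis is needed. We point out that our nodes are constructed from $\mu$ and $E$, whereas in \cite{GL} they come with the hypothesis on $w$.

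We turn to interpolation of order $m\ge2$. Given functions $\mathbf f=(f_0,\dots,f_{m-1})$ on $\R$ and $\lambda\in\mc{Z}_\tau$, let $T_\lambda(z)=\sum_{j<m}f_j(\lambda)(z-\lambda)^j/j!$, and let $\sum_{l=1}^m c_{\lambda,l}(z-\lambda)^{-l}$ be the principal part of $T_\lambda/B_\tau^m$ at $\lambda$. The Hermite series is
\begin{equation}\label{H-def}
\H_\tau\mathbf f(z)=\sum_{\lambda\in\mc{Z}_\tau}\sum_{l=1}^m c_{\lambda,l}\frac{B_\tau(z)^m}{(z-\lambda)^l}.
\end{equation}
If it converges locally uniformly, then $(\H_\tau\mathbf f)^{(j)}=f_j$ on $\mc{Z}_\tau$ for $0\le j<m$.

\begin{theorem}\label{thm-H}
Let $\mu$ satisfy \eqref{mu-cond}, let $m\ge2$, and let $E\in\HB$ be such that $E'/E$ is bounded in $\C^+$. For $\tau\ge1$ there are $D_\tau\in\HB$ of type $\tau$, depending only on $\mu$, $m$ and $\tau$, with the following property. Let $1<p<\infty$, $f\in\mc{R}_p(E^m,\mu)$, and $\mathbf f_\tau=(f,f_{1,\tau},\dots,f_{m-1,\tau})$, where $[f_{j,\tau}/E^m]_p$ is finite and is $o(\tau^j)$ as $\tau\to\infty$. Then $\H_\tau\mathbf f_\tau$ converges locally uniformly to an entire function of exponential type at most $m(\tau+\delta_E)$, and
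\[
\lim_{\tau\to\infty}\|(f-\H_\tau\mathbf f_\tau)/E^m\|_{L^p(\mu)}=0.
\]
\end{theorem}

The choice $f_{j,\tau}=f^{(j)}$ is Hermite interpolation, and for $m=2$ and $\mu=dx$ this is the setting of \cite[Theorem 2]{GL}. The choice $f_{j,\tau}=0$ is Hermite-Fej\'er interpolation and requires no smoothness of $f$.

\subsection{Tempered Measures and Polynomial Interpolation}

For measures of polynomial growth the function $E$ can be removed from the statement.

\begin{corollary}\label{cor-temp}
Let $1<p<\infty$, and let $w:\R\to(0,\infty)$ be measurable with $w(x)\le A(1+|x-y|)^sw(y)$ for some $A,s>0$ and all $x,y\in\R$. Let $\nu$ be a measure with $\sup_k w(k)^{-p}\nu([k,k+1])<\infty$. Then for $\tau\ge2$ there are entire functions $B_\tau$ of type at most $\tau$, with real simple zeros at consecutive distances $\approx_w1/\tau$, such that \eqref{goal} holds whenever $f$ is continuous $(\nu+dx)$-almost everywhere and $[fw]_p<\infty$.
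\end{corollary}

With $d\nu=|x|^{ap}dx$, $a>-1/p$, and $w(x)=(1+|x|)^a$, this covers the power weights of \cite{GR,GL} for locally bounded $f$. With $w(x)^p=\nu([x-1,x+1])$ it covers every nonzero doubling measure. Periodic measures lead to the following result on polynomials.

\begin{corollary}\label{cor-poly}
Let $\nu$ be a probability measure on $[-1,1]$. For every $n\ge1$ there are distinct points $x_{1,n},\dots,x_{n,n}\in(-1,1)$ such that
\begin{equation}\label{poly-ineq}
\|Q\|_{L^p(\nu)}\lesssim p\max_{1\le j\le n}|Q(x_{j,n})|
\end{equation}
for all $1\le p<\infty$ and all polynomials $Q$ of degree less than $n$. Consequently, the Lagrange polynomials $L_nf$ at these nodes satisfy
\[
\|f-L_nf\|_{L^p(\nu)}\lesssim p\inf_{\deg Q<n}\ \max_{[-1,1]}|f-Q|\qquad(f\in C[-1,1],\ 1\le p<\infty).
\]
\end{corollary}

This is optimal in two respects. By Faber's theorem, for any $n$ nodes there is a $Q$ of degree less than $n$ that is bounded by $1$ at the nodes and has $\|Q\|_\infty\gtrsim\log n$. By Markov's inequality $|Q|\ge\|Q\|_\infty/2$ on an interval of length $1/(2n^2)$. Taking $d\nu=dx/2$ and $p=\log n$, we see that no choice of nodes allows $o(p)$ in place of $p$ in \eqref{poly-ineq}. Moreover, the nodes must depend on $\nu$. If one array gave convergence in $L^1(\nu)$ for all absolutely continuous $\nu$ and all continuous $f$, then two applications of the uniform boundedness principle would bound its Lebesgue constants.

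\section{Background}

\subsection{De Branges Spaces}

Let $H$ be an entire function without real zeros such that $|H^*|<|H|$ in $\C^+$. Let $\psi$ be its phase and $B=\frac i2(H-H^*)$. Then $B$ has only real zeros, $B=|H|\sin\psi$ on $\R$, and $\psi'>0$. Hence the zeros are simple, and
\begin{equation}\label{Bprime}
|B'(\lambda)|=|H(\lambda)|\psi'(\lambda)\qquad(\lambda\in\mc{Z}_B).
\end{equation}
The de Branges space $\mc{H}(H)$ consists of the entire $F$ for which $F/H$ and $F^*/H$ belong to the Hardy space $H^2(\C^+)$. We use \cite[Theorem 22]{dB} in the following form: if $B\notin\mc{H}(H)$, then every $F\in\mc{H}(H)$ satisfies
\begin{equation}\label{dB}
F=\L_BF\quad\text{pointwise},\qquad
\int_\R\Big|\frac{F(t)}{H(t)}\Big|^2dt=\sum_{\lambda\in\mc{Z}_B}\frac{\pi}{\psi'(\lambda)}\Big|\frac{F(\lambda)}{H(\lambda)}\Big|^2.
\end{equation}

Let $\mc{S}_\tau$ be the set of Schwartz functions $g$ whose Fourier transform $\int g(x)e^{-ix\xi}dx$ is supported in $[-\tau,\tau]$. The union of these sets is dense in the Schwartz space. Each $g\in\mc{S}_\tau$ is entire, and for every $N$
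\begin{equation}\label{PW}
|g(z)|\lesssim_{g,N}(1+|z|)^{-N}e^{\tau|\Im z|}.
\end{equation}

\subsection{Muckenhoupt Weights}

Let $M$ be the uncentered Hardy-Littlewood maximal operator. A weight $u$ belongs to $A_1$ if $Mu\le Cu$ almost everywhere, and the least such $C$ is $[u]_{A_1}$. Besides the boundedness of $M$ on $L^{4/3}(\R)$ we need two known results.
\begin{itemize}
\item (Coifman and Rochberg \cite{CR}) If $0<\theta<1$ and $0<Mh<\infty$ almost everywhere, then $[(Mh)^\theta]_{A_1}\lesssim_\theta1$.
\item (Lerner, Ombrosi and P\'erez \cite{LOP}) If $T$ is a Calder\'on-Zygmund operator, $v\in A_1$ and $1<p<\infty$, then the norm of $T$ on $L^p(v)$ is $\lesssim_T pp'[v]_{A_1}$.
\end{itemize}
Here and below $L^p(v)$ means $L^p(v\,dx)$. We put
\[
K_\tau(x)=\frac1{x+i/\tau},\qquad P_\tau(x)=-\frac1\pi\Im K_\tau(x)=\frac{\tau}{\pi(1+\tau^2x^2)}.
\]

\begin{lemma}\label{lem-hilbert}
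If $u\in A_1$, $\tau>0$ and $1<p<\infty$, then
\[
\|(K_\tau*h)/u\|_{L^p(u^2)}\lesssim pp'[u]_{A_1}\|h/u\|_{L^p(u^2)}.
\]
\end{lemma}

\begin{proof}
We have to bound convolution with $K_\tau$ on $L^p(u^{2-p})$. Dilations preserve $[u]_{A_1}$, so we may take $\tau=1$, and convolution with $K_1$ is a Calder\'on-Zygmund operator. If $p\le2$, then $[u^{2-p}]_{A_1}\le[u]_{A_1}$ by Jensen's inequality, and \cite{LOP} applies. The case $p>2$ follows by duality, since the dual of $L^p(u^{2-p})$ under the unweighted pairing is $L^{p'}(u^{2-p'})$, and $K_1(-x)=-\overline{K_1(x)}$.
\end{proof}

\section{Marcinkiewicz Inequalities}\label{sec-MZ}

In this section $\mu$ satisfies \eqref{mu-cond}, $\tau\ge1$ and $1<p<\infty$. We first construct the majorant and the nodes, and then prove an estimate that serves both kinds of interpolation. Define
\[
W_\tau=1+P_\tau*\mu,\qquad u_\tau=\big(M(W_\tau^{3/4})\big)^{2/3}.
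\]
Majorizing a function by an $A_1$ weight of comparable norm is an idea from extrapolation theory, cf.\ Rubio de Francia \cite{RdF}.

\begin{lemma}\label{lem-major}
The function $u_\tau$ is bounded and has the following properties.
\begin{enumerate}
\item $1\le W_\tau\le u_\tau^2$, and $u_\tau(x)\le2(1+\tau|x-y|)u_\tau(y)$ for $x,y\in\R$.
\item $[u_\tau]_{A_1}\lesssim1$.
\item $\int_k^{k+1}u_\tau^2\,dx\lesssim1$ for all $k\in\Z$.
\item Every sequence $\tau\to\infty$ has a subsequence along which $u_\tau^2dx$ converges vaguely to a measure $\sigma$. Any such $\sigma$ satisfies $\sigma\ge\mu$ and $\sigma([k,k+1])\lesssim1$, and is absolutely continuous with respect to $\mu+dx$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{mu-cond}, $W_\tau$ is bounded and continuous. The inequality $P_\tau(x+t)\le2(1+\tau^2t^2)P_\tau(x)$ carries over to $W_\tau$, and $M$ commutes with translations. This gives (a), and (b) is the theorem of Coifman and Rochberg.

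If $I$ is an interval of length $1$, then $\int_IW_\tau=1+\int P_\tau(t)\mu(I-t)\,dt\le3$. Hence, for $0<\rho\le1$, the mean of $W_\tau^{3/4}\le W_\tau$ over any interval of length at least $\rho$ is at most $6/\rho$. Let $U\subset V$ be bounded Borel sets with $\operatorname{dist}(U,\R\setminus V)\ge\rho$. On $U$ we have $M(W_\tau^{3/4})\le M(W_\tau^{3/4}\mathbf 1_V)+6/\rho$, so the $L^{4/3}$ bound for $M$ yields
\begin{equation}\label{local-mass}
\int_Uu_\tau^2\,dx\lesssim\int_VW_\tau\,dx+\rho^{-4/3}|U|.
\end{equation}
Taking $U=[k,k+1]$, $V=[k-1,k+2]$ and $\rho=1$ proves (c).

The existence of $\sigma$ and the bound $\sigma([k,k+1])\lesssim1$ follow from (c). Since $W_\tau dx\to\mu+dx$ vaguely, (a) gives $\sigma\ge\mu$. Let $X$ be a compact null set of $\mu+dx$, and let $X_r$ be its open $r$-neighborhood. For $0<r\le\rho\le1$ we apply \eqref{local-mass} with $U=X_r$ and $V=X_{2\rho}$, and pass to the limit along the subsequence. This gives
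\[
\sigma(X)\le\sigma(X_r)\lesssim(\mu+dx)\big(\overline{X_{2\rho}}\big)+\rho^{-4/3}|X_r|.
\]
Letting first $r\to0$ and then $\rho\to0$ shows that $\sigma(X)=0$. Inner regularity of $\sigma$ completes the proof.
\end{proof}

For locally bounded $g$ and $0<r\le1$ we introduce the upper semicontinuous envelope
\[
g\env{r}(x)=\inf_{\rho>r}\ \sup_{|t-x|<\rho}|g(t)|.
\]
The integral of $(g\env{1/\tau})^pu_\tau^2$ takes the place of an upper Riemann sum.

\begin{lemma}\label{lem-riemann}
If $[g]_p<\infty$, then $\|g\env{1/\tau}\|_{L^p(u_\tau^2)}\lesssim[g]_p$. If in addition $g$ is continuous $(\mu+dx)$-almost everywhere, then along a subsequence as in Lemma \ref{lem-major}{\rm(d)}
\[
\limsup\|g\env{1/\tau}\|_{L^p(u_\tau^2)}\le\|g\|_{L^p(\sigma)}.
\]
\end{lemma}

\begin{proof}
We have $[g\env{r}]_p\le5[g]_p$, so Lemma \ref{lem-major}(c) gives the first claim. It also shows that the integral of $(g\env{r})^pu_\tau^2$ over $|x|>R$ tends to zero as $R\to\infty$, uniformly in $\tau$. The function $(g\env{r})^p\mathbf 1_{[-R,R]}$ is bounded and upper semicontinuous and has compact support. Hence vague convergence implies, for fixed $r$,
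\[
\limsup\int(g\env{1/\tau})^pu_\tau^2\,dx\le\limsup\int(g\env{r})^pu_\tau^2\,dx\le\int(g\env{r})^p\,d\sigma.
\]
As $r\to0$, $g\env{r}$ decreases to $|g|$ at each point of continuity of $g$, and therefore $\sigma$-almost everywhere. The second claim follows by dominated convergence.
\end{proof}

The next lemma is a quantitative form of the Fej\'er-Riesz-Akhiezer factorization (cf.\ \cite[\S7.5]{Boas}). Entire functions of prescribed size with regularly spaced zeros are obtained by a different method in \cite{LS02}.

\begin{lemma}\label{lem-factor}
Let $v:\R\to(0,\infty)$ be measurable with $v(x)\le A(1+\tau|x-t|)^sv(t)$ for all $x,t\in\R$. There is $D\in\HB$ of type $\tau$ such that for $z=x+iy$ with $y\ge0$, and with constants depending only on $A$ and $s$,
\begin{enumerate}
\item $(1+\tau y)^{-s}\lesssim e^{-\tau y}v(x)|D(z)|\lesssim(1+\tau y)^s$,
\item $|D^*(z)|\le e^{-\tau y}|D(z)|$,
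\item $|D'(z)|\lesssim\tau|D(z)|$.
\end{enumerate}
If $\tau=n$ is an integer and $v$ is even and $2\pi$-periodic, then $D(z)=e^{-inz}h(e^{iz})$ for a real polynomial $h$ of degree at most $n$ with $h(0)>0$.
\end{lemma}

\begin{proof}
By a dilation we may assume $\tau=1$. Fix an even $\chi\in\mc{S}_1$ that is nonnegative on $\R$ and not identically zero, and set $G(z)=\int\chi(z-t)v(t)^{-2}dt$. By \eqref{PW} and the hypothesis on $v$, the function $G$ is entire, and
\[
G(x)\approx v(x)^{-2},\qquad|G(x+iy)|+|G'(x+iy)|\lesssim e^{|y|}v(x)^{-2}\qquad(x,y\in\R).
\]
Thus there is $c=c(A,s)>0$ with $|G(x+iy)-G(x)|\le G(x)/2$ for $|y|\le2c$. The principal branch of $\log G$ is analytic in this strip, and
\begin{equation}\label{logG}
|\log G(\zeta)-\log G(x)|\le C+2s\log(1+|\Re\zeta-x|)\qquad(|\Im\zeta|\le c,\ x\in\R).
\end{equation}
Consider the outer function
\[
\Phi(z)=\exp\Big(\frac1{2\pi i}\int_\R\Big(\frac1{t-z}-\frac t{1+t^2}\Big)\log G(t)\,dt\Big)\qquad(z=x+iy\in\C^+).
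\]
Differentiating, using $\int_\R(t-z)^{-2}dt=0$, and moving the line of integration, we find
\[
\frac{\Phi'(z)}{\Phi(z)}=\frac1{2\pi i}\int_{\Im\zeta=-c}\frac{\log G(\zeta)-\log G(x)}{(\zeta-z)^2}\,d\zeta.
\]
By \eqref{logG} this is $\lesssim1$ in modulus. In particular $\log\Phi$ extends continuously to $\R$, where $|\Phi|^2=G$. Setting $\Phi=G/\Phi^*$ in the lower half plane, we obtain by Morera's theorem an entire function with $\Phi\Phi^*=G$.

Since $\log|\Phi|$ is the Poisson integral of $\frac12\log G$, inequality \eqref{logG} gives
\[
\big|\log|\Phi(x+iy)|+\log v(x)\big|\le C+\frac s\pi\int_\R\frac{\log(1+y|t|)}{1+t^2}\,dt\le C'+s\log(1+y).
\]
Hence $e^{iz}\Phi^*/\Phi=e^{iz}G/\Phi^2$ is $O((1+y)^{2s})$ in $\C^+$. It has modulus $1$ on $\R$, so by the Phragm\'en-Lindel\"of principle it is bounded by $1$ in $\C^+$. The function $D(z)=e^{-iz}\Phi(z)$ therefore satisfies (a)--(c), and (a) and (b) show that it belongs to $\HB$ and has type $1$.

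In the periodic case we undo the dilation. Then $G$ is a positive cosine polynomial of degree at most $n$. By the Fej\'er-Riesz theorem $G(x)=|h(e^{ix})|^2$, where $h$ is a real polynomial of degree at most $n$ with $h(0)>0$ and no zeros in the closed unit disk. The outer functions $\Phi(z)$ and $h(e^{iz})$ have the same modulus on $\R$ and are positive on the positive imaginary axis, so they coincide.
\end{proof}

For the rest of this section we fix $E\in\HB$ and an integer $m\ge1$, and we write $u=u_\tau$. We \emph{define} $D_\tau$ to be the function given by Lemma \ref{lem-factor} for $v=u^{1/m}$. By Lemma \ref{lem-major}(a) we can take $A=2$ and $s=1$. Let $E_\tau=ED_\tau$, let $\varphi_\tau$ be its phase, and put $\Theta=E_\tau^*/E_\tau$. Then
\begin{equation}\label{Etau}
|\Theta(x+iy)|\le e^{-\tau y}\ \ (y\ge0),\qquad\frac\tau2\le\varphi_\tau'\le\varphi'+C\tau,\qquad|D_\tau|\approx u^{-1/m}\ \text{ on }\R.
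\end{equation}
The lower bound for $\varphi_\tau'$ follows from the first inequality, since $\partial_y\log|\Theta|=-2\varphi_\tau'$ on $\R$. The function $B=B_\tau$ of \eqref{B-def} equals $\frac i2E_\tau(1-\Theta)$, and its zeros are real and simple. Since $|B/E_\tau|\to\frac12$ along the positive imaginary axis, we have $B\notin\mc{H}(E_\tau)$, and \eqref{dB} holds with $H=E_\tau$. From $B=|E_\tau|\sin\varphi_\tau$ and \eqref{Etau} we obtain
\begin{equation}\label{B-upper}
\Big|\frac{B(x)}{E(x)}\Big|\lesssim\frac{\min(1,\kappa(\lambda)\tau|x-\lambda|)}{u(x)^{1/m}}\qquad(x\in\R,\ \lambda\in\mc{Z}_\tau).
\end{equation}

For $1\le l\le m$, $\lambda\in\mc{Z}_\tau$ and $z\in\C$ we also have
\begin{equation}\label{pointwise}
\Big|\frac{B(z)^m}{(z-\lambda)^l}\Big|\le\frac{2+|z|}{1+|\lambda|}\max_{|\zeta-z|\le2}|B(\zeta)|^m.
\end{equation}
If $|z-\lambda|\ge1$ this follows from $1+|\lambda|\le(2+|z|)|z-\lambda|$, and otherwise from the maximum principle in the disk $|\zeta-z|\le2$. Consequently, a series of the form \eqref{H-def} with $\sum_{\lambda,l}|c_{\lambda,l}|/(1+|\lambda|)<\infty$ converges absolutely and locally uniformly to an entire function of type at most $m(\tau+\delta_E)$.

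We now compare sums over the nodes with a Hilbert transform. Arguments of this kind go back to K\"onig (see \cite[Section 12]{Lub}) and to Lyubarskii and Seip \cite{LS97}. Put $I_x=[x-1/\tau,x+1/\tau]$.

\begin{lemma}\label{lem-discrete}
Let $\lambda$ range over a finite subset of $\R$, and let $a_\lambda\in\C$ and $b_\lambda\ge|a_\lambda|$. Suppose that $S$ and $R_\lambda$ are continuous functions on $\R$ with
\[
|S(x)|\le\frac{C_0}{u(x)},\qquad|R_\lambda(x)-a_\lambda S(x)K_\tau(x-\lambda)|\le C_0\,b_\lambda\frac{P_\tau(x-\lambda)}{u(x)}.
\]
Then, with $\beta=\tau\sum_\lambda b_\lambda\mathbf 1_{I_\lambda}$,
\[
\Big\|\sum_\lambda R_\lambda\Big\|_{L^p(\mu)}\lesssim C_0\,pp'\,\|\beta/u\|_{L^p(u^2)}.
\]
\end{lemma}

\begin{proof}
Let $y\in I_x$ and $t\in I_\lambda$. We have $|K_\tau'|=\pi\tau P_\tau$, and $P_\tau$ changes by a bounded factor over distances at most $2/\tau$. Therefore
\[
|K_\tau(x-\lambda)-K_\tau(y-t)|+P_\tau(x-\lambda)\lesssim P_\tau(y-t).
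\]
We average over $t\in I_\lambda$ and sum over $\lambda$. Put $\alpha=\tau\sum_\lambda a_\lambda\mathbf 1_{I_\lambda}$. Since $u(x)\approx u(y)$ and $P_\tau*\beta\le|K_\tau*\beta|$, we obtain
\[
\Big|\sum_\lambda R_\lambda(x)\Big|\lesssim C_0\Psi(y)\quad(y\in I_x),\qquad\text{where }\Psi=\frac{|K_\tau*\alpha|+|K_\tau*\beta|}{u}.
\]
Raise this to the power $p$, average over $y\in I_x$, and integrate with respect to $d\mu(x)$. Because $\frac\tau2\mu(I_y)\le\pi P_\tau*\mu(y)\le\pi u(y)^2$, Fubini's theorem gives $\|\sum R_\lambda\|_{L^p(\mu)}\lesssim C_0\|\Psi\|_{L^p(u^2)}$. As $|\alpha|\le\beta$, the claim follows from Lemma \ref{lem-hilbert} and Lemma \ref{lem-major}(b).
\end{proof}

To check the hypothesis of this lemma we will use the elementary inequality
\begin{equation}\label{kernel-diff}
\min(1,\tau|d|)\Big|\frac1d-K_\tau(d)\Big|=\frac{\min(1,\tau|d|)}{|d|\sqrt{1+\tau^2d^2}}\lesssim P_\tau(d)\qquad(d\in\R\setminus\{0\}).
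\end{equation}

\subsection{Lagrange Interpolation}

In this subsection $m=1$. Since $\varphi'$ may be unbounded, the nodes need not be separated. Part (b) of the next proposition is a substitute for separation.

\begin{proposition}\label{prop-L}
Let $\gamma_\lambda=E(\lambda)/B'(\lambda)$ for $\lambda\in\mc{Z}_\tau$.
\begin{enumerate}
\item If $g\in\mc{S}_\tau$, then $\L_\tau(Eg)=Eg$.
\item For $x\in\R$ and $k\in\Z$ we have $\tau\sum_{\lambda\in I_x}|\gamma_\lambda|\lesssim u(x)$ and $\sum_{\lambda\in[k,k+1]}|\gamma_\lambda|\lesssim1$.
\item If $[g]_p<\infty$, then $\L_\tau(Eg)$ converges absolutely and locally uniformly to an entire function of type at most $\tau+\delta_E$. If $[\kappa g]_p<\infty$, then
\begin{equation}\label{MZ-L}
\|\L_\tau(Eg)/E\|_{L^p(\mu)}\lesssim pp'\,\|(\kappa g)\env{1/\tau}\|_{L^p(u^2)}\lesssim pp'\,[\kappa g]_p.
\end{equation}
\end{enumerate}
\end{proposition}

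\begin{proof}
(a) Since $u$ is bounded, \eqref{PW} and Lemma \ref{lem-factor}(a) show that $g/D_\tau$ and $g^*/D_\tau$ belong to $H^2(\C^+)$. As $|E^*/E|\le1$ in $\C^+$, it follows that $Eg\in\mc{H}(E_\tau)$, and \eqref{dB} applies.

(b) The function $F(z)=E_\tau(z)(e^{i\tau(z-x)}-1)/(z-x)$ belongs to $\mc{H}(E_\tau)$, because $e^{-i\tau z}\Theta(z)$ is bounded in $\C^+$. The norm identity in \eqref{dB} reads
\[
\sum_{\lambda\in\mc{Z}_\tau}\frac\pi{\varphi_\tau'(\lambda)}\,\frac{4\sin^2(\tau(\lambda-x)/2)}{(\lambda-x)^2}=2\pi\tau,
\]
and hence $\sum_{\lambda\in I_x}1/\varphi_\tau'(\lambda)\lesssim1/\tau$. By \eqref{Bprime} and \eqref{Etau} we have $|\gamma_\lambda|\approx u(\lambda)/\varphi_\tau'(\lambda)$, and the first inequality follows. For the second, integrate the first over $x\in[k-1,k+2]$, and use $u\le u^2$ and Lemma \ref{lem-major}(c).

(c) Let $a_\lambda=\gamma_\lambda g(\lambda)$. By (b) and H\"older's inequality $\sum|a_\lambda|/(1+|\lambda|)<\infty$, so \eqref{pointwise} gives the first assertion. Now set
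\[
S=B/E,\qquad R_\lambda(x)=\frac{a_\lambda S(x)}{x-\lambda},\qquad b_\lambda=\kappa(\lambda)|a_\lambda|.
\]
Then $\L_\tau(Eg)/E=\sum R_\lambda$. By \eqref{B-upper} and \eqref{kernel-diff}, Lemma \ref{lem-discrete} applies to every finite partial sum with an absolute constant $C_0$, and (b) shows that $\beta\lesssim u\cdot(\kappa g)\env{1/\tau}$. Fatou's lemma yields the first inequality in \eqref{MZ-L}, and Lemma \ref{lem-riemann} yields the second.
\end{proof}

If $\kappa$ grows rapidly, then $[\kappa g]_p$ may be infinite for $g\in\mc{S}_\tau$. For this reason we prove convergence for smooth functions without using \eqref{MZ-L}. Write
\[
\Delta_\tau g=\L_\tau(Eg)/E-g.
\]

\begin{lemma}\label{lem-smooth}
If $g$ is a Schwartz function, then $\sup_{x\in\R}(1+|x|)|\Delta_\tau g(x)|\to0$ as $\tau\to\infty$.
\end{lemma}

\begin{proof}
Let $N(g)=\sup_t(1+|t|)^3(|g(t)|+|g'(t)|)$. The linear map $\Delta_\tau$ vanishes on $\mc{S}_\tau$, and the increasing union of these sets is dense in the Schwartz space. It therefore suffices to prove
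\begin{equation}\label{smooth-bound}
(1+|x|)|\Delta_\tau g(x)|\lesssim N(g).
\end{equation}
This is trivial for $x\in\mc{Z}_\tau$, so let $x\notin\mc{Z}_\tau$. Fix $\eta\in\mc{S}_1$ with $\eta(0)=1$. Proposition \ref{prop-L}(a), applied to $t\mapsto g(x)\eta(t-x)$ and evaluated at $x$, gives
\[
\Delta_\tau g(x)=\frac{B(x)}{E(x)}\sum_{\lambda\in\mc{Z}_\tau}\gamma_\lambda\frac{g(\lambda)-g(x)\eta(\lambda-x)}{x-\lambda}.
\]
If $|x-\lambda|\le1$ we estimate the quotient by the mean value theorem, and otherwise we use $1+|x|\le2(1+|\lambda|)|x-\lambda|$. In both cases
\[
\Big|\frac{g(\lambda)-g(x)\eta(\lambda-x)}{x-\lambda}\Big|\lesssim\frac{N(g)}{1+|x|}\Big(\frac1{(1+|\lambda|)^2}+\frac1{(1+|\lambda-x|)^2}\Big).
\]
Since $|B/E|\lesssim1/u\le1$ on $\R$, Proposition \ref{prop-L}(b) implies \eqref{smooth-bound}.
\end{proof}

\subsection{Hermite Interpolation}

In this subsection $m\ge2$, the function $E'/E$ is bounded in $\C^+$, and constants may depend on $m$ and $E$. In particular $\kappa\approx1$.

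\begin{proposition}\label{prop-H}
The series \eqref{H-def} has the following properties.
\begin{enumerate}
\item Let $g=|E|^{-m}\sum_{j<m}\tau^{-j}|f_j|$ and assume $[g]_p<\infty$. Then $\H_\tau\mathbf f$ converges absolutely and locally uniformly to an entire function of type at most $m(\tau+\delta_E)$, and
\[
\|\H_\tau\mathbf f/E^m\|_{L^p(\mu)}\lesssim pp'\,\|g\env{1/\tau}\|_{L^p(u^2)}.
\]
\item If $h\in\mc{S}_\tau$ and $F=E^mh$, then $[F^{(j)}/E^m]_p<\infty$ for all $j$, and
\[
\H_\tau(F,F',\dots,F^{(m-1)})=F.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem-factor}(c) we have $|E_\tau'/E_\tau|\lesssim\tau$ in $\C^+\cup\R$. Thus $\varphi_\tau'\approx\tau$, and the gaps between nodes have length $\approx1/\tau$. Choose $0<c\le1$, independent of $\tau$, so that all gaps have length at least $2c/\tau$. We claim that
\begin{equation}\label{B-lower}
|B(\bar z)|=|B(z)|\gtrsim|E_\tau(z)|\qquad\text{if }\Im z\ge0\text{ and }\operatorname{dist}(z,\mc{Z}_\tau)\ge c/\tau.
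\end{equation}
The bounded function $\Theta$ is the Poisson integral of $e^{2i\varphi_\tau}$, so $|\Theta'|\lesssim\tau$ in $\C^+$. For $z=x+iy$ this and \eqref{Etau} give
\begin{align*}
|1-\Theta(z)|&\ge2|\sin\varphi_\tau(x)|-C\tau y\ge\tfrac2\pi\tau\operatorname{dist}(x,\mc{Z}_\tau)-C\tau y\ge\tfrac2\pi c-(C+1)\tau y,\\
|1-\Theta(z)|&\ge1-e^{-\tau y}.
\end{align*}
We use the first estimate when $\tau y$ is small and the second otherwise. This shows $|1-\Theta(z)|\gtrsim1$, which is \eqref{B-lower}.

(a) On the circle $|\zeta-\lambda|=c/\tau$ we have $|T_\lambda(\zeta)|\le|E(\lambda)|^mg(\lambda)$. By \eqref{B-lower} and the bound for $E_\tau'/E_\tau$, we have on the same circle $|B(\zeta)|^m\gtrsim|E_\tau(\lambda)|^m\approx|E(\lambda)|^m/u(\lambda)$. Cauchy's estimate for Laurent coefficients gives
\[
|c_{\lambda,l}|\le C_1\tau^{-l}u(\lambda)g(\lambda)\qquad(1\le l\le m).
\]
Since $u$ is bounded and the nodes are separated, $\sum|c_{\lambda,l}|/(1+|\lambda|)<\infty$. The first assertion now follows from \eqref{pointwise}. For the inequality we set
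\[
S=\Big(\frac BE\Big)^m,\quad R_\lambda(x)=S(x)\sum_{l=1}^m\frac{c_{\lambda,l}}{(x-\lambda)^l},\quad a_\lambda=c_{\lambda,1},\quad b_\lambda=\frac{C_1u(\lambda)g(\lambda)}\tau.
\]
Let $d=x-\lambda$. By \eqref{B-upper} we have $|S(x)|\lesssim\min(1,\tau|d|)^m/u(x)$. For $2\le l\le m$ this gives
\[
\Big|\frac{S(x)c_{\lambda,l}}{d^l}\Big|\lesssim\frac{\tau b_\lambda}{u(x)}\,\frac{\min(1,\tau|d|)^m}{(\tau|d|)^l}\lesssim b_\lambda\frac{P_\tau(d)}{u(x)},
\]
and the term $l=1$ is handled by \eqref{kernel-diff}. Hence Lemma \ref{lem-discrete} applies to finite partial sums. Each $I_x$ contains boundedly many nodes, so $\beta\lesssim u\,g\env{1/\tau}$, and Fatou's lemma finishes the proof of (a).

(b) For $z=x+iy$ we have $|E(z)|\le|E(x+i|y|)|$. Since $E'/E$ is bounded in $\C^+$, it follows that $|E(\zeta)|\lesssim|E(x)|$ for $|\zeta-x|\le1$. Cauchy's estimates and \eqref{PW} now show that $[F^{(j)}/E^m]_p<\infty$.

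For large $N$ let $\Gamma_N$ be the boundary of the rectangle with horizontal sides on $\Im z=\pm N$ and vertical sides through the midpoints of gaps nearest to $\pm N$. By \eqref{B-lower}, Lemma \ref{lem-factor}(a) and \eqref{PW}, we have on $\Gamma_N$
\[
\Big|\frac{F(z)}{B(z)^m}\Big|\lesssim\frac{|h(z)|}{|D_\tau(x+i|y|)|^m}\lesssim u(x)(1+\tau|y|)^me^{-m\tau|y|}|h(z)|\lesssim_{\tau,h}\frac1N.
\]
Thus $\int_{\Gamma_N}F(z)B(z)^{-m}(z-\zeta)^{-1}dz\to0$ for each fixed $\zeta\notin\mc{Z}_\tau$. By the residue theorem $F/B^m$ is the sum of its principal parts, which is the asserted identity.
\end{proof}

\section{Proofs of the Main Results}

\begin{proof}[\bf Proof of Theorem \ref{thm-L}]
We take $D_\tau$ from Section \ref{sec-MZ} with $m=1$. The phase $\varphi_\tau$ increases by $\pi$ from one node to the next, so the statement on spacing follows from \eqref{Etau}. Let $g=f/E$. Part (a) is Proposition \ref{prop-L}(c). For the other parts we use, with $g_0\in C_c^\infty(\R)$, the decomposition
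\begin{equation}\label{split}
\Delta_\tau g=\Delta_\tau g_0+\L_\tau\big(E(g-g_0)\big)/E-(g-g_0).
\end{equation}
By \eqref{mu-cond} we have $\|h\|_{L^q(\mu)}\le[h]_q\le[h]_p$ for $q\ge p$. Since $[(1+|x|)^{-1}]_p<\infty$, Lemma \ref{lem-smooth} implies
\begin{equation}\label{smooth-conv}
\lim_{\tau\to\infty}\ \sup_{q\ge p}\|\Delta_\tau g_0\|_{L^q(\mu)}=0.
\end{equation}

By Lemma \ref{lem-major}(d), it suffices to prove (b) along sequences for which $u_\tau^2dx$ has a vague limit $\sigma$. Let $\varepsilon>0$. As $\kappa g\in L^p(\sigma)$, there is $g_0\in C_c^\infty(\R)$ with $\|\kappa(g-g_0)\|_{L^p(\sigma)}<\varepsilon$. Then $\|g-g_0\|_{L^p(\mu)}<\varepsilon$, because $\sigma\ge\mu$ and $\kappa\ge1$. Since $\kappa$ is continuous, Lemma \ref{lem-riemann} applies to $\kappa(g-g_0)$. Combining it with \eqref{MZ-L}, \eqref{split} and \eqref{smooth-conv}, we get
\[
\limsup\|\Delta_\tau g\|_{L^p(\mu)}\lesssim pp'\varepsilon.
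\]
This proves (b).

If $f$ is continuous, we can choose $g_0\in C_c^\infty(\R)$ with $[\kappa(g-g_0)]_p<\varepsilon$, by first cutting off $g$ and then approximating uniformly. For $q\ge p$, inequality \eqref{MZ-L} with exponent $q$ shows that the last two terms in \eqref{split} have norm $\lesssim qq'\varepsilon\le qp'\varepsilon$ in $L^q(\mu)$. Together with \eqref{smooth-conv} this gives (c).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-iff}]
Assume (b). We may suppose $\nu\ne0$. Choose a continuous $f$ with compact support and $\int|f|^pd\nu>0$. The series $G=\L_{B_\tau}f$ is a finite sum, so $G$ has exponential type. For large $\tau$ we have $\int|f-G|^pd\nu<\int|f|^pd\nu$, and hence $G\in L^p(\nu)$ and $G\not\equiv0$.

Assume (a). We first construct $E\in\HB\cap L^p(\nu)$. Since $\nu$ is finite on compact sets, we may divide out a zero at the origin and suppose that $G(0)=1$. Then
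\[
G(z)=e^{az}\prod_{n\ge1}(1-b_nz)e^{b_nz},\qquad\sum|b_n|^2<\infty,
\]
where $b_n=0$ is allowed. By Lindel\"of's theorem \cite[\S2.10]{Boas}, a function of this form has exponential type if and only if
\begin{equation}\label{lindelof}
\#\{n:|b_n|\ge1/r\}=O(r)\quad\text{and}\quad\sum_{|b_n|\ge1/r}b_n=O(1)\qquad(r\to\infty).
\end{equation}
Following a classical device (cf.\ \cite[Ch.~III]{Koo}), we put $\beta_n=\Re b_n$ and
\[
G_0(z)=e^{z\Re a}\prod_{n\ge1}(1-\beta_nz)e^{\beta_nz}.
\]
Then $|G_0|\le|G|$ on $\R$, so $G_0\in L^p(\nu)$.

We move the zeros of $G_0$ into the lower half plane one at a time. Let $G_n$ arise from $G_{n-1}$ by replacing the factor $1-\beta_nz$ with $1-c_nz$, where $c_n=\beta_n+i\varepsilon_n$. If $\beta_n=0$ we take $\varepsilon_n=0$. Otherwise
\[
G_n(z)=G_{n-1}(z)-i\varepsilon_n\frac{zG_{n-1}(z)}{1-\beta_nz}.
\]
The last quotient is entire and is $O(|G_{n-1}|)$ at infinity, so by induction it lies in $L^p(\nu)$. By dominated convergence we can choose $0<\varepsilon_n\le\min(2^{-n},|b_n|)$ with $\int|G_n|^pd\nu\le\int|G_{n-1}|^pd\nu+2^{-n}$. The functions $G_n$ converge locally uniformly to
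\[
E(z)=e^{z(\Re a-i\sum\varepsilon_n)}\prod_{n\ge1}(1-c_nz)e^{c_nz},
\]
and $E\in L^p(\nu)$ by Fatou's lemma. The zeros of $E$ lie in the open lower half plane. Since $|1-\bar c_nz|\le|1-c_nz|$ in $\C^+$, we have $|E^*|\le|E|$ there. Finally, $|c_n|\le2|b_n|$, and so
\[
\Big|\sum_{|c_n|\ge1/r}c_n\Big|\le\Big|\sum_{|b_n|\ge1/(2r)}\beta_n\Big|+\sum_n\varepsilon_n+\frac1r\#\{n:|b_n|\ge1/(2r)\}=O(1).
\]
Hence $(c_n)$ satisfies both conditions in \eqref{lindelof}, and $E\in\HB$.

Choose $c>0$ so that $d\mu=c|E|^pd\nu$ has total mass at most $1$, and let $B_\tau$ be given by Theorem \ref{thm-L}. Every continuous $f$ with compact support lies in $\mc{R}_{p+1}(E,\mu)$. By H\"older's inequality and Theorem \ref{thm-L}(b),
\[
c\int_\R|f-\L_\tau f|^pd\nu=\int_\R\Big|\frac{f-\L_\tau f}E\Big|^pd\mu\le\|(f-\L_\tau f)/E\|_{L^{p+1}(\mu)}^p\to0.
\]
The functions $B_{\tau-\delta_E}$, $\tau\ge1+\delta_E$, therefore satisfy (b).
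\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-H}]
We take $D_\tau$ from Section \ref{sec-MZ} with the given $m$. Proposition \ref{prop-H}(a) gives the convergence of the series and the bound for its type. As before, we may let $\tau\to\infty$ along a sequence for which $u_\tau^2dx$ has a vague limit $\sigma$.

Let $\varepsilon>0$. Since $\sigma([k,k+1])\lesssim1$, the Schwartz space is continuously and densely embedded in $L^p(\sigma)$. Hence there are $\tau_0$ and $h\in\mc{S}_{\tau_0}$ with $\|f/E^m-h\|_{L^p(\sigma)}<\varepsilon$. Let $F=E^mh$ and $\mathbf F=(F,\dots,F^{(m-1)})$. For $\tau\ge\tau_0$, Proposition \ref{prop-H}(b) gives
\[
f-\H_\tau\mathbf f_\tau=(f-F)-\H_\tau(\mathbf f_\tau-\mathbf F).
\]
By Proposition \ref{prop-H}(a), the first part of Lemma \ref{lem-riemann}, and $\sigma\ge\mu$,
\begin{align*}
\|(f-\H_\tau\mathbf f_\tau)/E^m\|_{L^p(\mu)}\lesssim_{p,m,E}\ &\varepsilon+\|(f/E^m-h)\env{1/\tau}\|_{L^p(u_\tau^2)}\\
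&+\sum_{j=1}^{m-1}\tau^{-j}\big([f_{j,\tau}/E^m]_p+[F^{(j)}/E^m]_p\big).
\end{align*}
The sum tends to zero, and the upper limit of the second term is at most $\varepsilon$ by Lemma \ref{lem-riemann}. Since $\varepsilon$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor-temp}]
Lemma \ref{lem-factor} with $v=w$ and $\tau=1$ provides $E\in\HB$ of type $1$ with $|E|\approx_w1/w$ on $\R$ and with bounded $\varphi'$. For small $c>0$ the measure $d\mu=c|E|^pd\nu$ satisfies \eqref{mu-cond}, and the functions $f$ in the statement belong to $\mc{R}_p(E,\mu)$. We apply Theorem \ref{thm-L} with $\tau-1$ in place of $\tau$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor-poly}]
Let $\nu_0$ be the image of $\nu$ under $\arccos:[-1,1]\to[0,\pi]$, and let $\mu$ be the $2\pi$-periodization of the average of $\nu_0$ and its reflection in the origin. Then $\mu$ is even and has mass $1$ per period, so it satisfies \eqref{mu-cond}. We use the construction of Section \ref{sec-MZ} with $m=1$, $\tau=n$ and $E\equiv-i$, so that $\kappa=1$. The weight $u_n$ is even and $2\pi$-periodic. By the last statement of Lemma \ref{lem-factor}, with $h(\zeta)=\sum_jh_j\zeta^j$,
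\[
B_n(z)=\tfrac12\big(D_n(z)+D_n^*(z)\big)=\sum_{j=0}^nh_j\cos\big((n-j)z\big)=\omega_n(\cos z),
\]
where $\omega_n$ is a polynomial of degree exactly $n$. Since all zeros of $B_n$ are real and simple, $\omega_n$ has $n$ simple zeros in $(-1,1)$. These are the points $x_{j,n}$.

Fix $\eta\in\mc{S}_1$ with $|\eta|\ge1$ on $[0,\pi]$. If $\deg Q<n$, then $F(t)=Q(\cos t)\eta(t)$ belongs to $\mc{S}_n$, and Proposition \ref{prop-L}(a) gives $F=\L_nF=\L_n(F\mathbf 1_{\mc{Z}_n})$. For $p\ge2$ we obtain from \eqref{MZ-L}
\[
\|Q\|_{L^p(\nu)}\le2\|F\|_{L^p(\mu)}\lesssim p\,[F\mathbf 1_{\mc{Z}_n}]_p\le p\,[\eta]_1\max_j|Q(x_{j,n})|.
\]
This is \eqref{poly-ineq}, and the case $1\le p<2$ follows by H\"older's inequality. For the error estimate we write $f-L_nf=(f-Q)-L_n(f-Q)$ and apply \eqref{poly-ineq} to $L_n(f-Q)$.
\end{proof}

\end{document}
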